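\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[margin=2.7cm]{geometry}

\swapnumbers
\theoremstyle{definition}
\newtheorem{defn}{Definition}[subsection]
\newtheorem{eg}[defn]{Example}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\B}[1]{\mathscr{B}(#1)}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\vphi}{\varphi}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{A Short Proof Of The Rigidity Theorem\\ For Bures Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
B.~V.~R.~Bhat and K.~Sumesh proved that if a completely positive map on a von Neumann algebra has Bures distance less than one from the identity map, then the algebra is a direct summand of its GNS-module. We give a short, self-contained proof, which applies one partial isometry to a vector representing the identity map and normalizes the result. The same partial isometry shows that Bures distance is a metric for maps into a von Neumann algebra. The maps need not be unital or normal.
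\end{abstract}

\section{Preliminaries}

\subsection{Introduction}

Every state on a $C^*$-algebra is a vector state in some representation, and any two states can be realized in the same representation. How close can the two vectors be? D.~Bures (\cite{Bures}) turned this question into a metric on states. D.~Kretschmann, D.~Schlingemann and R.~F.~Werner (\cite{KSW}) carried the metric over to completely positive (CP) maps, and B.~V.~R.~Bhat and K.~Sumesh (\cite{BS}) recast it in terms of Hilbert $C^*$-modules. The result singled out in \cite{BS} as its main one is a rigidity theorem: if a CP-map $\vphi$ on a von Neumann algebra $\cB$ has Bures distance less than one from the identity, then every von Neumann GNS-module of $\vphi$ has $\cB$ as a direct summand.

The problem is to find a central unit vector in the given module, although the hypothesis provides one only in some other module. The proof in \cite{BS} has three stages. First, using that von Neumann submodules are complemented, the distance is expressed through contractive intertwiners and is shown to be computable in a direct sum of GNS-modules (\cite[2.2.3--2.2.5]{BS}). This gives an invertible $c\in\cB$ such that $\vphi$ dominates $b\mapsto c^*bc$. Next, the Radon--Nikodym theorem for CP-maps represents the dominated map in the GNS-module of $\vphi$. Finally, one passes from $c$ to $1$ through the ideal generated by $c$ (\cite[Section 4]{BS}). S.~Dey and H.~Trivedi (\cite[Section 4]{DT}) extend the theorem to kernels, also working with intertwiners and self-duality. We know of no other proof.

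Here we move the central vector itself. Its component in the submodule generated by a nearby vector representing $\vphi$ is still central, and the one-line estimate \eqref{key} shows that this component can be normalized. All three stages are thereby avoided. We also use no theorem on self-duality or complemented submodules. Beyond the definitions, we need only approximate units and square roots in $C^*$-algebras.

Several ingredients are old. The partial isometry of Lemma \ref{transfer} is the one expressing uniqueness of Stinespring's representation (\cite{St}; see \cite[Section 1]{KSW}). Its compatibility with von Neumann modules is a known consequence of self-duality (\cite{Pa,Sk}), used in the proof of \cite[2.1.2]{BS}; we verify it directly. Projecting central vectors to sub-bimodules is common for Hilbert space bimodules (compare \cite[Lemma 2.7]{Je}), and normalizing them is familiar from product systems (\cite{BBLS}). The observations that a vector representing the identity is central, and that a central unit vector splits off a copy of $\cB$, are as in \cite[Section 4]{BS}. Our contribution is the direct passage between these two observations.

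The whole proof consists of Lemma \ref{transfer} and the argument for Theorem \ref{rigidity}. In between, we use the lemma to reprove the metric property (\cite[2.1.3]{BS}), which is not needed for rigidity. We end with a quantitative consequence and two counter examples.

\subsection{Hilbert $C^*$-modules}

Throughout, $\cA$ is a unital $C^*$-algebra and $\cB\subseteq\B{G}$ is a von Neumann algebra containing the identity operator of the Hilbert space $G$. A \emph{Hilbert $\cA$-$\cB$-module} is a Hilbert $\cB$-module $E$ with a unital $*$-representation of $\cA$ by adjointable maps, written as a left action.

We regard elements of $E$ as operators in the usual way (\cite{Sk}). Let $H_E=E\odot G$ be the Hilbert space obtained from $E\otimes G$ with the semi-inner product $\ip{x\otimes g,x'\otimes g'}=\ip{g,\ip{x,x'}g'}$, and identify $x\in E$ with the operator $g\mapsto x\odot g$. Then $E\subseteq\B{G,H_E}$ isometrically, and
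\[
  \ip{x,x'}=x^*x'.
\]
The algebra $\cA$ is represented on $H_E$ by $a(x\odot g)=ax\odot g$, so both module actions become composition of operators.

We call $E$ a \emph{von Neumann $\cA$-$\cB$-module} if it is strongly closed in $\B{G,H_E}$. The left action is not required to be normal. A strongly closed sub-bimodule $F\subseteq E$ is again a von Neumann module, since $H_F$ is the closed span of $FG$ in $H_E$. The strong closure of any Hilbert $\cA$-$\cB$-module is also a von Neumann module: taking weak limits in one variable at a time shows that its inner products lie in $\cB$.

An isomorphism of modules is a bijection preserving both actions and the inner product. A vector $u$ is a \emph{unit vector} if $u^*u=1$. When $\cA=\cB$, it is \emph{central} if $bu=ub$ for all $b\in\cB$. Taking adjoints, a central vector also satisfies $u^*b=bu^*$.

\subsection{Bures distance}

For a CP-map $\vphi:\cA\to\cB$ and a Hilbert $\cA$-$\cB$-module $E$, put
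\[
  S(E,\vphi)=\{x\in E: x^*ax=\vphi(a)\text{ for all }a\in\cA\}.
\]
A pair $(E,x)$ with $x\in S(E,\vphi)$ is a \emph{GNS-construction} for $\vphi$, and $E$ is then a \emph{GNS-module}. Minimality is not part of the definition. Every CP-map has a GNS-module (\cite{Pa}), and a direct sum gives a common one for any two maps.

\begin{defn}[\cite{BS}]
For CP-maps $\vphi_1,\vphi_2:\cA\to\cB$ with a common GNS-module $E$, set
\[
  \beta_E(\vphi_1,\vphi_2)=\inf\{\norm{x_1-x_2}: x_i\in S(E,\vphi_i)\}.
\]
The \emph{Bures distance} $\beta(\vphi_1,\vphi_2)$ is the infimum of $\beta_E(\vphi_1,\vphi_2)$ over all such Hilbert $\cA$-$\cB$-modules $E$.
\end{defn}

\section{Bures distance: comparing GNS-constructions}

In this Section we construct the map that carries vectors from one GNS-module to another, and give a first application.

\subsection{An intertwiner}

\begin{lem}\label{transfer}
Let $(M,y)$ and $(E,x)$ be GNS-constructions for the same CP-map $\vphi:\cA\to\cB$, where $E$ is a von Neumann module. Then there is a partial isometry $V:H_M\to H_E$ such that
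\[
  Va=aV\quad(a\in\cA),\qquad Vy=x,\qquad V^*Vy=y,\qquad VM\subseteq E.
\]
\end{lem}

\begin{proof}
Let $K$ be the closed span of $\cA yG$. Since
\[
  \ip{ayg,a'yg'}=\ip{g,\vphi(a^*a')g'}=\ip{axg,a'xg'},
\]
the rule $V(ayg)=axg$ defines an isometry on $K$. Extend it by zero on $K^\perp$. Both subspaces are $\cA$-invariant and $V^*V$ is the projection onto $K$, so the first three properties hold.

Let $\cD\subseteq\B{H_M}$ be the norm closed span of the operators $ayby^*a'$, where $a,a'\in\cA$ and $b\in\cB$. It is a $C^*$-algebra because $y^*\cA y\subseteq\cB$. Its elements vanish on $K^\perp$, and their ranges span a dense subspace of $K$, since the ranges of $yy^*$ and $y$ have the same closure. Hence an approximate unit $(e_\lambda)$ of $\cD$ converges strongly to $V^*V$. For $m\in M$ we have
\[
  V(ayby^*a')m=axb\ip{y,a'm}\in E.
\]
Thus $Ve_\lambda m\in E$ for every $\lambda$, and the strong limit $VV^*Vm=Vm$ lies in $E$.
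\end{proof}

\subsection{Metric property}

The next theorem is from \cite{BS}, and for $\cB=\B{G}$ from \cite{KSW}. In place of the universal module of \cite{BS}, we glue two modules along their common part. B.~V.~R.~Bhat and M.~Mukherjee use such a gluing for a related metric in \cite[Section 3]{BM}.

\begin{thm}
Bures distance is a metric on the set of CP-maps from $\cA$ to $\cB$.
\end{thm}

\begin{proof}
Clearly $\beta$ is symmetric and $\beta(\vphi,\vphi)=0$. If $x_i\in S(E,\vphi_i)$, then $\norm{x_i}^2=\norm{\vphi_i(1)}$ and
\[
  \norm{\vphi_1-\vphi_2}\leq(\norm{x_1}+\norm{x_2})\norm{x_1-x_2}.
\]
So $\beta(\vphi_1,\vphi_2)=0$ forces $\vphi_1=\vphi_2$.

Now take $x_i\in S(E,\vphi_i)$ for $i=1,2$ and $y_j\in S(M,\vphi_j)$ for $j=2,3$. Replace $E$ and $M$ by their strong closures, and construct $V$ from $(M,y_2)$ and $(E,x_2)$ as in Lemma \ref{transfer}. Exchanging the two pairs in that construction gives $V^*$, so $V^*E\subseteq M$. Therefore
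\[
  Jm=Vm\oplus(1-V^*V)m
\]
maps $M$ into $E\oplus M$. It preserves inner products and the left action, and $Jy_2=x_2\oplus0$. Hence $Jy_3\in S(E\oplus M,\vphi_3)$ and
\[
  \beta(\vphi_1,\vphi_3)\leq\norm{(x_1\oplus0)-Jy_3}\leq\norm{x_1-x_2}+\norm{y_2-y_3}.
\]
Taking infima gives the triangle inequality.
\end{proof}

\section{Bures distance and rigidity}

From now on $\cA=\cB$, and $\cB$ is regarded as a module over itself by multiplication.

\subsection{The rigidity theorem}

\begin{thm}[{\cite[Section 4]{BS}}]\label{rigidity}
Suppose that a CP-map $\vphi:\cB\to\cB$ satisfies $\beta(\id,\vphi)<1$. If $(E,x)$ is any GNS-construction for $\vphi$ in a von Neumann $\cB$-$\cB$-module $E$, then there is a von Neumann $\cB$-$\cB$-module $F$ with $E\cong\cB\oplus F$.
\end{thm}

\begin{proof}
By the definition of $\beta$, some Hilbert $\cB$-$\cB$-module $M$ contains vectors $z\in S(M,\id)$ and $y\in S(M,\vphi)$ with $\norm{z-y}<1$. The vector $z$ is central, because
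\[
  (bz-zb)^*(bz-zb)=b^*b-b^*b-b^*b+b^*b=0\qquad(b\in\cB).
\]
Take $V$ from Lemma \ref{transfer}. Then $w=Vz$ is a central vector of $E$, and so $h=w^*w$ is a positive element of the center of $\cB$. Since $z^*z=1$ and the projection $1-V^*V$ annihilates $y$,
\begin{equation}\label{key}
  1-h=z^*(1-V^*V)z=(z-y)^*(1-V^*V)(z-y)\leq\norm{z-y}^2\,1.
\end{equation}
Thus $h$ is invertible, and $u=wh^{-1/2}$ is a central unit vector of $E$.

As $u^*b=bu^*$ for all $b\in\cB$, the set $F=\{f\in E:u^*f=0\}$ is a strongly closed sub-bimodule. The map $b\oplus f\mapsto ub+f$ from $\cB\oplus F$ to $E$ preserves both actions and the inner product, and has the inverse $\xi\mapsto u^*\xi\oplus(\xi-uu^*\xi)$.
\end{proof}

If the left action on $E$ is normal, so is its restriction to $F$. Thus the theorem also holds for two-sided von Neumann modules in the sense of \cite{BS}.

It is shown in \cite[Section 2.2]{BS} that $\beta_E$ can be strictly larger than $\beta$. The proof above bounds the discrepancy near the identity map.

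\begin{cor}
For $\vphi$ and $E$ as in Theorem \ref{rigidity},
\[
  \beta(\id,\vphi)\leq\beta_E(\id,\vphi)\leq\beta(\id,\vphi)+\beta(\id,\vphi)^2.
\]
\end{cor}

\begin{proof}
Keep the notation of the preceding proof and put $\delta=\norm{z-y}$. We have $u\in S(E,\id)$, and \eqref{key} gives $0\leq1-h^{1/2}\leq1-h\leq\delta^2$. Therefore
\[
  \norm{u-x}\leq\norm{u(1-h^{1/2})}+\norm{V(z-y)}\leq\delta^2+\delta.
\]
Since $\delta$ can be taken arbitrarily close to $\beta(\id,\vphi)$, the upper bound follows. The lower bound holds by definition.
\end{proof}

\subsection{Counter examples}

The theorem needs both the strict inequality and the strong closedness of $E$.

\begin{eg}
Let $\cB=\mathbb{C}^2$, $p=(1,0)$ and $\vphi(b)=pb$. Working in the module $\cB$, we get $\beta(\id,\vphi)\leq\norm{1-p}=1$. The GNS-module $p\cB$ is one-dimensional, so it contains no copy of $\cB$.
\end{eg}

\begin{eg}
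Let $\cB=\ell^\infty(\mathbb{N})$, let $\omega$ be a character vanishing on finitely supported sequences, and let $\varepsilon>0$. Give the right module $M=\cB\oplus\cB$ the left action $b(s\oplus t)=bs\oplus\omega(b)t$. The vectors $1\oplus0$ and $1\oplus\varepsilon1$ represent $\id$ and $\vphi(b)=b+\varepsilon^2\omega(b)1$ respectively, so $\beta(\id,\vphi)\leq\varepsilon$. The norm closed sub-bimodule
\[
  E=\{s\oplus t\in M:\omega(t)=\varepsilon\omega(s)\}
\]
contains $1\oplus\varepsilon1$, and hence is a GNS-module for $\vphi$. If $s\oplus t\in E$ is central, then $tb=0$ for every finitely supported $b$. It follows that $t=0$ and $\omega(s)=0$. So $E$ has no central unit vector, and contains no copy of $\cB$.
\end{eg}

\end{document}
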